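\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[From densities back to wave-functions]{From single particle densities back to wave-functions: optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate how far a wave-function must move in $H^1$ when the square root of its density is perturbed in $H^1$. This is a quantitative form of a question of E.~H.~Lieb. For real bosonic or fermionic wave-functions in $H^s$, with complex perturbations allowed, the optimal H\"older exponent is $\min\{1-1/s,1/2\}$, with a logarithmic loss in our upper bound for $s\ge2$. For arbitrary wave-functions of $N\ge3$ particles in $\R^3$ the same exponent is optimal when $1<s\le 2-4/(3N-4)$.
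\end{abstract}

\maketitle

\section{Introduction}

We deal with $N\ge2$ identical particles in $\R^d$, $d\ge1$, with positions $X=(x_1,\dots,x_N)$. To cover all statistics at once, we put the spin into the values of the wave-function. Fix a finite-dimensional real Euclidean space $E\ne\{0\}$ with an orthogonal representation $\pi\mapsto U_\pi$ of $\mathfrak S_N$, write $\pi X=(x_{\pi^{-1}(1)},\dots,x_{\pi^{-1}(N)})$, and set
\[
\W=\{\psi\in H^1(\R^{dN};E) : \psi(\pi X)=U_\pi\psi(X)\text{ for all }\pi\in\mathfrak S_N\}.
\]
Bosons with $q$ spin states correspond to $E=(\C^q)^{\otimes N}$, with $U_\pi$ permuting the factors. For fermions this action is multiplied by the sign of $\pi$. Replacing $\C$ by $\R$ gives real wave-functions.

The single particle density of $\psi\in\W$ is
\[
\rho[\psi](x)=\int|\psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N .
\]
If $\psi$ is normalized in $L^2$, its density belongs to
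\[
\mathcal R=\Big\{\rho\ge0 : \sqrt\rho\in H^1(\R^d),\ \int\rho=1\Big\}.
\]
Lieb \cite{Lieb} showed that every element of $\mathcal R$ arises in this way and that $\psi\mapsto\sqrt{\rho[\psi]}$ is continuous in $H^1$. He asked whether this map is open \cite[Question 2]{Lieb}. For a normalized $\psi\in\W$ and $\rho\in\mathcal R$, put
\[
\delta=\big\lVert\sqrt\rho-\sqrt{\rho[\psi]}\big\rVert_{H^1},\qquad
D(\psi,\rho)=\inf\{\norm{\psi'-\psi}_{H^1} : \psi'\in\W,\ \rho[\psi']=\rho\}.
\]
The question is whether $D(\psi,\rho)\to0$ as $\delta\to0$.

Bindini and De Pascale \cite{BDP}, using the smoothing operators of \cite{Bin}, proved this for spinless bosons when $\psi$ is real-valued and $\psi'$ is allowed to be complex. Their first step gives an $L^2$ estimate, but they pass to $H^1$ by a diagonal argument which gives no rate. The geometry of the set of wave-functions with a given density is studied in \cite{Can}, for positive densities on the torus and in stronger norms. We know of no earlier rate for $D$.

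In this paper we determine the rate. We say that $\psi$ \emph{omits a sector} if its values lie in a $U$-invariant real subspace $E_0\neq E$. When $E=(\C^q)^{\otimes N}$, this holds for every real-valued $\psi$, which is the setting of \cite{BDP}. If $q\geq2$ it also holds for every $\psi$ with a definite spin projection. In the next two theorems $\psi\in\W$ is normalized, $\rho\in\mathcal R$, $0<\delta\le1$, and $C$ depends only on $d,N,s,M$.

\begin{thm}\label{main1}
Let $1<s\le2$ and $\norm{\psi}_{H^s}\le M$. If $\psi$ omits a sector, then
\[
D(\psi,\rho)\le
\begin{cases}
C\,\delta^{1-1/s}&\text{if }s<2,\\
C\sqrt{\delta\log(2/\delta)}&\text{if }s=2.
\end{cases}
\]
For $s=2$ the logarithm can be dropped if also $\norm{\nabla(\rho[\psi]^{1/4})}_{L^4}\le M$.
\end{thm}

The second result makes no assumption on the values of $\psi$. It applies also when $\psi'$ is required to be real.

\begin{thm}\label{main2}
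Let $1\le s\le2$ and $\norm{\psi}_{H^s}\le M$, and put $\kappa=\min\{d,3\}(N-2)$.
\begin{enumerate}[(i)]
\item If $s>1$ and $\kappa\ge3$, then $D(\psi,\rho)\le C\delta^{\min\{1-1/s,\;1/2-1/\kappa\}}$. In particular
\[
D(\psi,\rho)\le C\delta^{1-1/s}\qquad\text{for }1<s\le2-\frac4{\kappa+2}.
\]
\item If $1<s<1+d(N-1)/2$, then $D(\psi,\rho)\le C\delta^{(1-1/s)/2}$.
\item For every fixed $\psi$, even if $s=1$, we have $D(\psi,\rho)\to0$ as $\delta\to0$.
\end{enumerate}
\end{thm}

The exponents $1-1/s$ and $1/2$ cannot be improved, even with constants depending on $\psi$, and there is no rate at all for $s=1$.

\begin{thm}\label{main3}
Let $E_0\ne\{0\}$ be an invariant subspace of $E$.
\begin{enumerate}[(i)]
\item Let $s\ge1$, and let $\omega>0$ be non-decreasing with $\omega(\delta)=o(\delta^{1-1/s})$ as $\delta\to0$. There are a normalized $\psi\in\W\cap H^s$ with values in $E_0$ and $\rho_j\in\mathcal R$ such that $\delta_j\to0$ and $D(\psi,\rho_j)/\omega(\delta_j)\to\infty$.
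\item There are a normalized $\psi\in\W\cap C_c^\infty$ with values in $E_0$, a constant $c>0$ and $\rho_j\in\mathcal R$ such that $0<\delta_j\to0$ and $D(\psi,\rho_j)\ge c\sqrt{\delta_j}$.
\end{enumerate}
\end{thm}

The case $s=2$ covers the real eigenfunctions of atoms and molecules. As an application, take $d=3$, $E=(\C^q)^{\otimes N}$ and $H_0=-\Delta+\sum_{i<j}|x_i-x_j|^{-1}$. The Levy--Lieb functional is $F_{\rm LL}[\rho]=\inf\{\langle\psi',H_0\psi'\rangle:\psi'\in\W,\ \rho[\psi']=\rho\}$.

\begin{coro}\label{LL}
Let $V\in L^2(\R^3)+L^\infty(\R^3)$ be real, and let $\psi$ be a real normalized ground state of $H_0+\sum_jV(x_j)$ in $\W$. There is a constant $C$ such that, for all $\rho\in\mathcal R$ with $0<\delta\le1$,
\[
0\le F_{\rm LL}[\rho]-F_{\rm LL}[\rho[\psi]]+N\int V(\rho-\rho[\psi])\le C\delta\log(2/\delta).
\]
\end{coro}

Two points remain open. We do not know whether the logarithm in Theorem \ref{main1} can always be removed. For wave-functions which omit no sector, we do not know the optimal exponent outside the range displayed in Theorem \ref{main2}(i); for $N=2$ we only have (ii) and (iii).

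\subsection*{Outline of the paper}
As in \cite[Section 2]{BDP}, we first lower the wave-function until its density lies below $\rho$, and then add what is missing. A related truncation, for grand-canonical states, appears in \cite{LLS}. Section \ref{sec-below} carries out the first step with $H^1$ control of the square root of the missing density. Section \ref{sec-sobolev} estimates the error and proves Theorem \ref{main1}. There the missing density is represented by the construction of Harriman and Lieb \cite{Har,Lieb}; see also \cite{CFK} for real wave-functions.

When no sector is free, we have to make room for the added term. Section \ref{sec-diag} does so near the diagonal, using a Hardy inequality of the kind known for fermions \cite{HHLT}. Section \ref{sec-away} does so on a thin set chosen by averaging over translations, a device familiar from \cite{FF}. Section \ref{sec-opt} contains the examples.

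\section{Construction of a wave-function below the target density}\label{sec-below}

We write $\norm\cdot$ for $L^2$ norms. Until the end of Section \ref{sec-away}, $\psi$, $\rho$, $\delta$ and $M$ are as in Theorem \ref{main2}, and
\[
u=\sqrt{\rho[\psi]},\quad v=\sqrt\rho,\quad w=|u-v|,\quad t=\frac{w}{u+w},\quad J=\int t(x_1)|\nabla\psi|^2\,dX,
\]
with $t=0$ where $u=w=0$. Note that $\norm w_{H^1}=\delta$.

We shall often use that an $H^1$ function $f$ with values in a separable Hilbert space satisfies
\begin{equation}\label{modulus}
|f|\in H^1,\qquad |\nabla|f||\le|\nabla f|,\qquad \nabla f=0\ \text{ a.e. on }\{f=0\}.
\end{equation}
This controls the gradient of square roots of sums, or integrals, of squares. In particular
\begin{equation}\label{HO}
u\nabla u=\int\langle\psi,\nabla_1\psi\rangle\,dx_2\cdots dx_N,\qquad |\nabla u|^2\le\int|\nabla_1\psi|^2\,dx_2\cdots dx_N,
\end{equation}
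so that $\int t|\nabla u|^2\le J$. Also, $\psi$ and $\nabla\psi$ vanish a.e.\ on $\{u(x_j)=0\}$.

\begin{prop}\label{below}
There exist $\varphi\in\W$, equal to $\psi$ times a real function, and a non-negative $h\in H^1(\R^d)$ such that
\[
\rho[\varphi]+h^2=\rho,\qquad \norm h^2\le C\delta,\qquad \norm{\varphi-\psi}_{H^1}^2+\norm{\nabla h}^2\le C(\delta+J).
\]
\end{prop}

The multipliers used in the proof need not be Sobolev functions, but they may be differentiated as if they were.

\begin{lemma}\label{mult}
Let $g,g'\in H^1(\R^d)$ with $0\le g\le g'$ and $u\le g'$. On $\{u>0\}$ put $b=g/g'$ and $\nabla b=(\nabla g-b\nabla g')/g'$. If $f\in H^1(\R^{dN};E)$ and $|f|\le|\psi|$, then $b(x_j)f\in H^1$ and the Leibniz rule holds.
\end{lemma}

\begin{proof}
The Leibniz rule holds for $b_\eta=g/(g'+\eta)$, $\eta>0$. Moreover $|f||\nabla b_\eta(x_j)|$ is bounded by $(|\nabla g|+|\nabla g'|)(x_j)\,|\psi|/u(x_j)$, which is in $L^2$. Let $\eta\to0$ and use dominated convergence.
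\end{proof}

\begin{proof}[Proof of Proposition \ref{below}]
Let $m=\min\{u,v\}$, let $a=m/u$ (with $a=1$ where $u=0$), and define
\[
\varphi=\sqrt{1-\delta}\;a(x_1)\cdots a(x_N)\,\psi .
\]
By Lemma \ref{mult}, $\varphi\in\W$. Since $m=u-(u-v)_+$, we have $u\nabla a=(1-a)\nabla u-\nabla(u-v)_+$. Thus
\begin{equation}\label{a-est}
(1-a)u\le w,\qquad 1-a\le2t,\qquad \norm{u\nabla a}\le2\sqrt J+\delta .
\end{equation}
The factor multiplying $\psi$ differs from $1$ by at most $\delta+\sum_j(1-a(x_j))$. As $t^2\le t$ and $|\nabla\psi|$ is symmetric, it follows that
\[
\norm{\varphi-\psi}\le(N+1)\delta,\qquad\norm{\nabla(\varphi-\psi)}\le C(\delta+\sqrt J).
\]

Put $B=a(x_2)\cdots a(x_N)$. Then $\rho-\rho[\varphi]=h_0^2+(1-\delta)h_1^2=:h^2$, where
\[
h_0^2=v^2-(1-\delta)m^2,\qquad h_1(x_1)^2=\int(1-B^2)\,|a(x_1)\psi|^2\,dx_2\cdots dx_N .
\]
We have $\norm h^2=1-\norm\varphi^2\le C\delta$. By \eqref{modulus} it remains to bound $\nabla h_0$ and $\nabla h_1$.

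The function $B$ does not depend on $x_1$, and $1-B^2\le4\sum_{j\ge2}t(x_j)$. Hence \eqref{modulus} and \eqref{a-est} give
\[
\norm{\nabla h_1}^2\le2\int(1-B^2)|\nabla_1\psi|^2+2\norm{u\nabla a}^2\le C(J+\delta^2).
\]
For $h_0$, write
\[
\tfrac12\nabla(h_0^2)=v\nabla(v-m)+\big(v-(1-\delta)m\big)\nabla m .
\]
We have $h_0^2\ge\delta v^2$, $h_0^2\ge v(v-(1-\delta)m)$ and $v-(1-\delta)m\le(\delta+t)v$. So, uniformly in $\eta>0$,
\[
\Big|\nabla\sqrt{h_0^2+\eta}\Big|\le\delta^{-1/2}|\nabla w|+\sqrt{\delta+t}\;\big(|\nabla u|+|\nabla w|\big).
\]
Therefore $h_0\in H^1$ and $\norm{\nabla h_0}^2\le C(\delta+J)$.
\end{proof}

\section{Sobolev estimates and real wave-functions}\label{sec-sobolev}

The exponent $1-1/s$ comes from the following estimate. No lower bound on $u$ is available, and $t$ may be of order one near the zeros of $u$.

\begin{prop}\label{J}
If $1<s<2$, then $J\le C\delta^{2-2/s}$. If $s=2$, then $J\le C\delta\log(2/\delta)$, and $J\le C\delta$ when also $\norm{\nabla\sqrt u}_{L^4}\le M$. For every fixed $\psi\in\W$, $J\to0$ as $\delta\to0$.
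\end{prop}

\begin{proof}
The finite measure $|\nabla\psi|^2dX$ is carried by $\{u(x_1)>0\}$. Every sequence with $\delta\to0$ has a subsequence along which $t\to0$ a.e.\ on $\{u>0\}$. This proves the last claim.

Now let $s>1$. For a non-negative $g\in H^1(\R^d)$ put
\[
b=\frac g{u+g},\qquad \xi=b(x_1)\psi,\qquad I(g)=\int b(x_1)^2|\nabla\psi|^2,\qquad\mu=\norm g_{H^1}.
\]
By Lemma \ref{mult}, $\xi\in H^1$ and $u\nabla b=(1-b)^2\nabla g-b(1-b)\nabla u$. Together with \eqref{HO} this gives
\[
\norm\xi\le\mu,\qquad\norm{\nabla\xi}\le2\sqrt{I(g)}+\mu,
\]
and the identity
\begin{equation}\label{identity}
\int\langle\nabla\psi,\nabla\xi\rangle=\int b(x_1)|\nabla\psi|^2-\int b(1-b)|\nabla u|^2+\int(1-b)^2\,\nabla g\cdot\nabla u .
\end{equation}
By \eqref{HO}, the right-hand side is at least $I(g)-M\mu$. By Plancherel's theorem and H\"older's inequality, the left-hand side is at most $M\norm\xi^{s-1}\norm{\nabla\xi}^{2-s}$. Thus
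\[
I(g)\le M\mu^{s-1}\big(2\sqrt{I(g)}+\mu\big)^{2-s}+M\mu .
\]
It follows that $I(g)\le\mu^2$, or $I(g)\le2M\mu$, or $I(g)^{s/2}\le6M\mu^{s-1}$. Since also $I(g)\le M^2$ and $2-2/s\le1$, we obtain
\[
I(g)\le C\min\{1,\mu^{2-2/s}\}.
\]
Finally $t=\int_1^\infty w^2(u+\lambda w)^{-2}\,d\lambda$, so that
\[
J=\int_1^\infty I(\lambda w)\,\frac{d\lambda}{\lambda^2}\le C\int_1^\infty\min\{1,(\lambda\delta)^{2-2/s}\}\,\frac{d\lambda}{\lambda^2}.
\]
This gives the first two bounds. If $s=2$, then \eqref{identity} with $g=w$ and $t\le w/u$ also give $J\le2M\delta+4\delta\norm{\nabla\sqrt u}_{L^4}^2$.
\end{proof}

Next we represent the missing density. Let $x^{(i)}$ denote the coordinates of $x\in\R^d$, and let $\Omega=\{X:x_1^{(1)}<\dots<x_N^{(1)}\}$. If a real function $R\in H^1(\R^{dN})$ vanishes outside $\Omega$ and $e\in E$ is a unit vector, we set
\[
R^e(X)=\sum_{\pi\in\mathfrak S_N}R(\pi^{-1}X)\,U_\pi e .
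\]
Then $R^e\in\W$. The terms live on disjoint sets, so $|R^e(X)|^2=\sum_\pi R(\pi X)^2$, and $\rho[R^e]$ does not depend on $E$ or $e$. The following lemma is a variant of the construction in \cite{Har,Lieb}.

\begin{lemma}\label{harriman}
For every non-negative $f\in H^1(\R^d)$ there is $R\in H^1(\R^{dN})$, vanishing outside $\Omega$ and wherever $\prod_jf(x_j)=0$, such that $\rho[R^e]=f^2$ and $\norm{\nabla R}\le C\norm{\nabla f}$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. Let $\bar f(x^{(1)})$ be the $L^2$ norm of $f$ in the remaining coordinates. By \eqref{modulus},
\begin{equation}\label{slab}
\sup\bar f^{\,2}\le\norm{\bar f}\,\norm{\bar f'}\le\norm f\,\norm{\nabla f}.
\end{equation}
So $F(x)=\norm f^{-2}\int_{-\infty}^{x^{(1)}}\bar f^{\,2}$ has Lipschitz constant at most $\norm{\nabla f}/\norm f$. It pushes $\norm f^{-2}f^2dx$ forward to Lebesgue measure on $[0,1]$.

On $[0,1]^N$ let $p(\tau)=c\prod_{i<j}\sin(\pi(\tau_j-\tau_i))$ if $\tau_1<\dots<\tau_N$, and $p=0$ otherwise. This function is Lipschitz. The sum of $p^2$ over all permutations of the variables is invariant under simultaneous translations modulo $1$. Its marginals are therefore constant, and we choose $c$ to make them equal to $1$. Then
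\[
R(X)=\norm f^{1-N}f(x_1)\cdots f(x_N)\,p\big(F(x_1),\dots,F(x_N)\big)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\varphi$ and $h$ from Proposition \ref{below}, $R$ from Lemma \ref{harriman} with $f=h$, and a unit vector $e\perp E_0$. Then $\varphi$ has values in $E_0$ and $R^e$ has values in $E_0^\perp$, so $\rho[\varphi+R^e]=\rho$. Hence $D(\psi,\rho)^2\le C(\delta+J)$, and Proposition \ref{J} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LL}]
The Hamiltonian has domain $H^2$ by Kato's theorem \cite{Kato}, so $\psi\in H^2$. Let $\mathcal Q$ be the quadratic form of the Hamiltonian minus its ground state energy. It is non-negative and bounded on $\W$, and $\mathcal Q(\psi')=\mathcal Q(\psi'-\psi)$. The quantity to be estimated equals $\inf\{\mathcal Q(\psi'):\rho[\psi']=\rho\}$, so it lies between $0$ and $CD(\psi,\rho)^2$.
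\end{proof}

\section{Completion near the diagonal}\label{sec-diag}

Let $\bar x=\frac1N\sum_jx_j$ and $X'=(x_1-\bar x,\dots,x_N-\bar x)$. The relative variable $X'$ ranges over a space of dimension $k=d(N-1)$. For a non-negative function or constant $\ell$ put
\[
T(\ell)=\{X:|X'|<\ell(\bar x)\},
\]
and let $\Lambda=2+\sqrt{dN}$. In this section we prove the following.

\begin{prop}\label{diag}
Let $\varphi\in\W$, let $h\in H^1(\R^d)$ be non-negative, and let $0<r\le1$. There is $\psi'\in\W$ with $\rho[\psi']=\rho[\varphi]+h^2$ and
\[
\norm{\psi'-\varphi}_{H^1}\le C\Theta,\qquad\Theta:=\norm{\nabla\varphi}_{L^2(T(\Lambda r))}+\norm{\nabla h}+\norm h/r .
\]
\end{prop}

Fix $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{i\in\Z}\vartheta(\cdot-i)^2=1$, and let $\theta(x)=\prod_{i\le d}\vartheta(x^{(i)})$. Fix also a smooth $\beta\colon[0,\infty)\to[0,\pi/2]$, equal to $\pi/2$ on $[0,1]$ and to $0$ on $[3/2,\infty)$.

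We need tubes of variable width. Call $(h,\ell)$ \emph{admissible} if $\ell\colon\R^d\to[0,1]$ is $\frac14$-Lipschitz, $h\in H^1(\R^d)$ is non-negative and vanishes on $\{\ell=0\}$, and $h/\ell\in L^2(\{\ell>0\})$.

\begin{lemma}\label{tube}
If $(h,\ell)$ is admissible, there is $\chi\in\W$, vanishing outside $T(\ell)$, with $\rho[\chi]=h^2$ and $\norm\chi_{H^1}\le C(\norm{\nabla h}+\norm{h/\ell})$.
\end{lemma}

\begin{proof}
For $\nu=(i,z)\in\Z\times\Z^d$ define
\[
\theta_\nu(x)=\vartheta(i+\log_2\ell(x))\;\theta\big(10\sqrt{dN}\,2^ix-z\big),
\]
with $\theta_\nu=0$ where $\ell=0$. On $\{\ell>0\}$ we have $\sum_\nu\theta_\nu^2=1$ and $\sum_\nu|\nabla\theta_\nu|^2\le C/\ell^2$. The support of $\theta_\nu$ has diameter at most $2^{-i}/(5\sqrt N)$, and $\ell\ge2^{-i-1}$ on it. If it contains all the $x_j$, then $|X'|\le2^{-i}/5<\ell(\bar x)$.

Let $R_\nu$ be given by Lemma \ref{harriman} with $f=\theta_\nu h$, and let $R=(\sum_\nu R_\nu^2)^{1/2}$. By \eqref{modulus}, $\chi=R^e$ has the required properties for any unit vector $e$.
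\end{proof}

\begin{lemma}\label{cut}
Assume that $E$ has no non-zero vector fixed by all $U_\pi$. Let $f\in\W$ and let $(h,\ell)$ be admissible. There are $f^\sharp,\chi\in\W$ such that $|f^\sharp|\le|f|$, $f^\sharp=0$ on $T(\ell)$, $\chi=0$ outside $T(\ell)$, and
\begin{gather*}
\rho[f^\sharp]+\rho[\chi]=\rho[f]+h^2,\\
\norm{f^\sharp-f}_{H^1}+\norm\chi_{H^1}\le C\big(\norm{\nabla f}_{L^2(T(2\ell))}+\norm{\nabla h}+\norm{h/\ell}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Permutations fix $\bar x$ and act isometrically on $X'$. For fixed $\bar x$, the mean of $f$ over a sphere $\{|X'|=\text{const}\}$ is thus a fixed vector, hence zero. If $k\ge2$ we apply the Poincar\'e inequality on these spheres. If $k=1$, then $f$ is odd in $X'$ and we apply the one-dimensional Hardy inequality. In both cases
\begin{equation}\label{hardy}
\int_{T(2\ell)}\frac{|f|^2}{|X'|^2}\le4\int_{T(2\ell)}|\nabla f|^2 .
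\end{equation}

Let $\alpha(X)=\beta(|X'|/\ell(\bar x))$, with $\alpha=0$ where $\ell(\bar x)=0$. This function is symmetric and vanishes outside $T(2\ell)$. Off the diagonal $\{X'=0\}$ it is locally Lipschitz, with $|\nabla\alpha|\le C/|X'|$. Put $f^\sharp=f\cos\alpha$ and $f^\flat=f\sin\alpha$. By \eqref{hardy}, which also allows us to cut off the diagonal, these functions belong to $\W$ and
\[
\norm{f^\sharp-f}_{H^1}+\norm{f^\flat}_{H^1}\le C\norm{\nabla f}_{L^2(T(2\ell))}.
\]
On $T(2\ell)$ we have $\ell(x_1)\ge\ell(\bar x)/2\ge|X'|/4$. So \eqref{hardy} bounds $\norm{f^\flat/\ell(x_1)}$ in the same way. Now apply Lemma \ref{tube} to the admissible pair $\big((h^2+\rho[f^\flat])^{1/2},\ell\big)$.
\end{proof}

For bosons \eqref{hardy} may fail. We then remove only the part of the wave-function which locally has the minority sign.

\begin{proof}[Proof of Proposition \ref{diag}]
If $E$ has no non-zero fixed vector, apply Lemma \ref{cut} with $f=\varphi$ and $\ell=r$, and take $\psi'=f^\sharp+\chi$.

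Otherwise let $e$ be a fixed unit vector. Then $g=\langle\varphi,e\rangle$ is real and symmetric. It suffices to find a real symmetric $g'$ with $\rho[g']=\rho[g]+h^2$ and $\norm{g'-g}_{H^1}\le C\Theta$, and to take $\psi'=\varphi+(g'-g)e$. Let $g_\pm$ be the positive and negative parts of $g$.

For $z\in\Z^d$ let $B_z\subset T(\Lambda r)$ be the ball with centre $(rz,\dots,rz)$ and radius $\Lambda r$. Put $\lambda_z=1$ if $g\ge0$ on at least half of $B_z$, and $\lambda_z=0$ otherwise. The functions
\[
\lambda_+(x)=\sum_z\lambda_z\,\theta(x/r-z)^2,\qquad\lambda_-=1-\lambda_+
\]
take values in $[0,1]$ and are $C/r$-Lipschitz. If $X\in T(2r)$ and $\lambda_\pm(\bar x)>0$, then $X$ lies in a ball $B_z$ on half of which $g_\mp$ vanishes. The balls have bounded overlap, so the Poincar\'e inequality gives
\begin{equation}\label{minority}
\int_{T(2r)\cap\{\lambda_\pm(\bar x)>0\}}g_\mp^2\le Cr^2\Theta^2 .
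\end{equation}
Define
\begin{gather*}
\alpha_\mp=\beta(|X'|/r)\min\{1,4\lambda_\pm(\bar x)\},\qquad\tilde g_\pm=g_\pm\cos\alpha_\pm,\\
\tilde h^2=h^2+\rho[g_+\sin\alpha_+]+\rho[g_-\sin\alpha_-].
\end{gather*}
By \eqref{minority} and \eqref{modulus}, $\norm{\tilde g_\pm-g_\pm}_{H^1}+\norm{\nabla\tilde h}+\norm{\tilde h}/r\le C\Theta$.

Let $\ell_\pm=cr(\lambda_\pm-\frac14)_+$, with $c\le1$ so small that $\ell_\pm$ is $\frac14$-Lipschitz. Then
\begin{equation}\label{signs}
\tilde g_\mp=0\quad\text{on }T(\ell_\pm).
\end{equation}
Take a Lipschitz function $\gamma\colon[0,1]\to[0,\pi/2]$, equal to $0$ on $[0,\frac13]$ and to $\pi/2$ on $[\frac23,1]$. Put $h_+=\tilde h\sin\gamma(\lambda_+)$ and $h_-=\tilde h\cos\gamma(\lambda_+)$. Where $h_\pm\ne0$ we have $\ell_\pm\ge cr/12$. So the pairs $(h_\pm,\ell_\pm)$ are admissible, and $\norm{\nabla h_\pm}+\norm{h_\pm/\ell_\pm}\le C\Theta$.

We now use the two lemmas for the sign representation on $\R$. Lemma \ref{tube} gives a real antisymmetric $f$ with density $h_+^2$, vanishing outside $T(\ell_+)$. Lemma \ref{cut}, applied to $f$ and $(h_-,\ell_-)$, gives $f^\sharp$ and $\chi$ with
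\[
f^\sharp\chi=0,\qquad\rho[f^\sharp]+\rho[\chi]=\tilde h^2,\qquad\norm{f^\sharp}_{H^1}+\norm\chi_{H^1}\le C\Theta .
\]
Here $f^\sharp$ vanishes outside $T(\ell_+)$ and $\chi$ vanishes outside $T(\ell_-)$. Set
\[
g'=\sqrt{\tilde g_+^2+(f^\sharp)^2}-\sqrt{\tilde g_-^2+\chi^2}.
\]
This function is symmetric. By \eqref{signs} the product of the two roots is zero, and therefore $\rho[g']=\rho[\tilde g_+]+\rho[\tilde g_-]+\tilde h^2=\rho[g]+h^2$.

Finally, $|g'-(\tilde g_+-\tilde g_-)|\le|f^\sharp|+|\chi|$, and the right-hand side vanishes outside $T(r)$. On $T(r)$ the gradients of $g'$ and $\tilde g_\pm$ have $L^2$ norm at most $C\Theta$, by \eqref{modulus}. Hence $\norm{g'-g}_{H^1}\le C\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii) and (iii)]
Propositions \ref{below} and \ref{diag} give, for $0<r\le1$,
\[
D(\psi,\rho)\le C\Big(\sqrt{\delta+J}+\norm{\nabla\psi}_{L^2(T(\Lambda r))}+\sqrt\delta/r\Big).
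\]
For (iii), take $r=\delta^{1/4}$ and use Proposition \ref{J}. If $0<s-1<k/2$, the H\"older and Sobolev inequalities in the variable $X'$ give $\norm{\nabla\psi}_{L^2(T(\Lambda r))}\le Cr^{s-1}$. Taking $r=\delta^{1/(2s)}$ proves (ii).
\end{proof}

\section{Completion away from the diagonal}\label{sec-away}

The previous argument loses half of the exponent because $\psi$ may concentrate near the diagonal. We now choose the place of the cut by averaging, and prove Theorem \ref{main2}(i). Assume $s>1$ and $\kappa\ge3$, and let $n=\min\{d,3\}$. Put
\[
r=\delta^{1/\kappa'},\qquad\kappa'=\begin{cases}\kappa&\text{if }s>n/2,\\ \min\{\kappa,6\}&\text{otherwise.}\end{cases}
\]
For $Q\in\Z^n$ let $\theta_Q(x)=\prod_{i\le n}\vartheta(x^{(i)}/r-Q_i)$ and $m_Q=\norm{\theta_Qv}^2$, so that $\sum_Qm_Q=1$.

\begin{lemma}\label{masses}
We have $\sum_Qm_Q^{N-1}\le C\delta$ and $\sup_Qm_Q^{N-2}\le C\delta/r^2$.
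\end{lemma}

\begin{proof}
Let $\bar u$ and $\bar v$ be the functions on $\R^n$ obtained by taking the $L^2$ norm of $u$ and $v$ in the other coordinates. If $s>n/2$, the Sobolev embedding applied to $\psi$ in $n$ of its variables gives $\bar u\le C$. Hence $m_Q\le Cr^n+2\delta^2\le Cr^n$, and both bounds follow from $r^{n(N-2)}=\delta$.

Otherwise $n=3$, and $\bar v$ is bounded in $H^1(\R^3)\subset L^4\cap L^6$. H\"older's inequality gives $\sum m_Q^2\le Cr^3$ and $\sum m_Q^3\le Cr^6$, whence $m_Q\le Cr^2$. This suffices, since $\delta=r^3$ if $N=3$ and $\delta=r^6$ if $N\ge4$.
\end{proof}

\begin{prop}\label{away}
Let $\varphi$ and $h$ be as in Proposition \ref{below}. If $\delta$ is small enough, depending on $d,N,s,M$, there is $\psi'\in\W$ with $\rho[\psi']=\rho$ and
\[
\norm{\psi'-\varphi}_{H^1}\le C\big(\norm{\nabla h}+\sqrt\delta/r\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: labelling the cells.} Identify $\T=\R/\Z$ with $[0,1)$. Divide it into consecutive intervals, indexed by $i\in\Z$, of lengths $\sum_{Q_1=i}m_Q$. By \eqref{slab} these lengths are at most $Cr$. Divide the $i$-th interval, up to a null set, into intervals $I_Q$ of length $m_Q$ with $Q_1=i$. Write $Q(\tau)=Q$ for $\tau\in I_Q$.

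Let $\eta=1/(8N^2)$. If $|Q_1(\tau)-Q_1(\tau')|\le2$, then $|\tau-\tau'|\le3Cr$. So, for small $\delta$,
\begin{equation}\label{separation}
|\tau-\tau'|\ge\eta\quad\Longrightarrow\quad|x^{(1)}-y^{(1)}|\ge r\quad\text{for all }x\in\supp\theta_{Q(\tau)},\ y\in\supp\theta_{Q(\tau')} .
\end{equation}

\emph{Step 2: the cut.} Put $z_2=0$. Let $Z$ be the set of $z=(z_3,\dots,z_N)\in\T^{N-2}$ such that $z_2,\dots,z_N$ have mutual distances at least $\eta$. Its measure is positive and depends only on $N$. Let $S_z$ be the union of the sets
\[
\R^d\times\supp\theta_{Q(\tau+z_2)}\times\dots\times\supp\theta_{Q(\tau+z_N)},\qquad\tau\in\T,
\]
and of their images under permutations.

Let $\tilde m(x)$ be the sum of $m_Q$ over the boundedly many $Q$ with $\dist(x,\supp\theta_Q)<2r$. Suppose that $\dist(X,S_z)<2r$. After permuting the $x_j$, there are cells $Q^2,\dots,Q^N$, with $Q^j$ counted in $\tilde m(x_j)$, such that $z_j\in I_{Q^j}-I_{Q^2}$ for $j\ge3$. For fixed $X$, the set of such $z$ thus has measure at most $C\sum_j\tilde m(x_j)^{N-2}$. Recall that $\rho[\varphi]\le v^2$ and $\norm{\nabla\varphi}\le C$. By Fubini's theorem and Lemma \ref{masses}, we can fix $z\in Z$ with
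\begin{align*}
\int_{\dist(X,S_z)<2r}\big(|\varphi|^2+r^2|\nabla\varphi|^2\big)&\le C\int\tilde m^{N-2}v^2+Cr^2\sup\tilde m^{N-2}\\
&\le C\sum_Qm_Q^{N-1}+Cr^2\sup_Qm_Q^{N-2}\le C\delta .
\end{align*}
Put $\alpha=\beta(\dist(X,S_z)/r)$, $\tilde\varphi=\varphi\cos\alpha$ and $\tilde h^2=h^2+\rho[\varphi\sin\alpha]$. Then $\tilde\varphi\in\W$ vanishes on $S_z$, and
\begin{equation}\label{aftercut}
\begin{gathered}
\rho[\tilde\varphi]+\tilde h^2=v^2,\qquad\norm{\tilde h}^2\le C\delta,\\
\norm{\tilde\varphi-\varphi}_{H^1}+\norm{\nabla\tilde h}\le C\big(\norm{\nabla h}+\sqrt\delta/r\big).
\end{gathered}
\end{equation}

\emph{Step 3: a density carried by $S_z$.} For $\tau\in I_Q$ define
\[
V_\tau=m_Q^{-1/2}\theta_Qv,\qquad W_\tau=m_Q^{-1/2}\theta_Q\tilde h,\qquad\mu(\tau)=\norm{W_\tau}^2 .
\]
Then $\norm{V_\tau}=1$ and $\int V_\tau^2\,d\tau=v^2$. Since $\tilde h\le v$, we also have $\int W_\tau^2\,d\tau=\tilde h^2$.

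Let $K$ be the uniform probability density on $\{\tau\in\T:|\tau+z_j|\ge\eta\text{ for all }j\ge2\}$, and let $G=\sum_{j\ge2}K(\cdot-z_j)$. The choice of $\eta$ gives $K\le2$ and $\norm{G-(N-1)}_{L^1}\le\frac12$. For $\eps\in(0,1)$ and a positive $y\in L^\infty(\T)$, to be chosen, put
\begin{gather*}
f_\tau^2=(1-\eps)W_\tau^2+y(\tau)V_\tau^2,\\
P(X)=\iint K(\tau'-\tau)\,f_\tau(x_1)^2\prod_{j\ge2}V_{\tau'+z_j}(x_j)^2\,d\tau\,d\tau' .
\end{gather*}
As $\norm{f_\tau}^2=(1-\eps)\mu(\tau)+y(\tau)$, the sum of the $N$ marginals of $P$ is
\begin{equation}\label{marginals}
(1-\eps)\tilde h^2+\int V_\tau^2\,\big(y+G*y+(1-\eps)\,G*\mu\big)(\tau)\,d\tau .
\end{equation}
The operator $Ay=y+G*y$ on $L^\infty(\T)$ multiplies constants by $N$. It preserves the functions of mean zero, and on them it is within $\frac12$ of the identity. It is therefore invertible, and $y_1=A^{-1}(G*\mu)$ satisfies $\norm{y_1}_\infty\le C\norm{\tilde h}^2\le C_1\delta$. Choose
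\[
\eps=2NC_1\delta,\qquad y=\eps/N-(1-\eps)y_1 .
\]
For small $\delta$ we have $\eps<1$ and $C_1\delta\le y\le3C_1\delta$. With this choice \eqref{marginals} equals $(1-\eps)\tilde h^2+\eps v^2$.

\emph{Step 4: the wave-function.} We have $\int\norm{f_\tau}^2d\tau\le C\delta$ and
\[
\int\norm{\nabla V_\tau}^2d\tau\le\frac C{r^2},\qquad\int\norm{\nabla f_\tau}^2d\tau\le C\Big(\norm{\nabla\tilde h}^2+\frac\delta{r^2}\Big).
\]
Since $K\le2$, \eqref{modulus} gives $\norm{\sqrt P}_{H^1}\le C(\norm{\nabla\tilde h}+\sqrt\delta/r)$. By \eqref{separation}, $P$ vanishes whenever $|x_i^{(1)}-x_j^{(1)}|<r$ for some $i\ne j$. Hence
\[
R(X)=\mathbf 1_\Omega(X)\Big(\frac1{(N-1)!}\sum_\pi P(\pi X)\Big)^{1/2}
\]
belongs to $H^1$ and obeys the same bound. For any unit vector $e$, the function $R^e$ vanishes outside $S_z$ and has density \eqref{marginals}. So $\psi'=\sqrt{1-\eps}\,\tilde\varphi+R^e$ has density
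\[
(1-\eps)\big(\rho[\tilde\varphi]+\tilde h^2\big)+\eps v^2=v^2 .
\]
The estimate follows from \eqref{aftercut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
Lemma \ref{harriman} with $f=v$ shows that $D(\psi,\rho)\le C$, so we may assume that $\delta$ is small. Propositions \ref{below} and \ref{away} give
\[
D(\psi,\rho)\le C\big(\sqrt{\delta+J}+\delta^{1/2-1/\kappa'}\big).
\]
If $\kappa'\ne\kappa$, then $\kappa'=6$ and $s\le3/2$, so $1/2-1/\kappa'\ge1-1/s$. Proposition \ref{J} concludes the proof.
\end{proof}

\section{Optimality of the exponents}\label{sec-opt}

Choose non-negative $\phi_1,\dots,\phi_N\in C_c^\infty(\R^d)$, normalized in $L^2$ and supported in the open unit ball, with $\supp\phi_1\times\dots\times\supp\phi_N\subset\Omega$. Let $e\in E_0$ be a unit vector, and put $R(X)=(N!)^{-1/2}\prod_j\phi_j(x_j)$.

\begin{proof}[Proof of Theorem \ref{main3}(ii)]
The wave-function $\psi=R^e$ has density $\frac1N\sum_j\phi_j^2$. For $0<\eta\le\frac12$ let $\rho=\rho[\psi]+\frac\eta N(\phi_1^2-\phi_2^2)$, so that $0<\delta\le C\eta$. Let $\mathcal N(X)$ be the number of particles in $\supp\phi_1$. It equals $1$ wherever $\psi\ne0$. So every $\psi'\in\W$ with density $\rho$ satisfies
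\[
\eta=\int(\mathcal N-1)|\psi'|^2\le(N-1)\int_{\{\psi=0\}}|\psi'|^2\le(N-1)\norm{\psi'-\psi}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(i)]
Let $R_n=c_nR\cos\big(n(x_1^{(1)}+x_2^{(1)})\big)$, with $c_n>0$ chosen so that $\psi_n=R_n^e$ is normalized. As $n\to\infty$, the functions
\[
x\mapsto\int\phi_i(y)^2\cos^2\big(n(x^{(1)}+y^{(1)})\big)\,dy,\qquad i=1,2,
\]
tend to $\frac12$ in $C^1$, and $c_n\to\sqrt2$. Hence, for all $n$ larger than some $n_0\ge 1$,
\[
\big\lVert\sqrt{\rho[\psi_n]}\big\rVert_{H^1}\le C,\qquad\norm{\nabla\psi_n}\ge cn,\qquad\norm{\psi_n}_{H^s}\le Cn^s .
\]

Given integers $n_j>n_0$ for $j\ge1$, let $\Psi_j$ be $\psi_{n_j}$ with all particles translated by $(3j,0,\dots,0)$, and let $\Psi_0=R^e$. Put $a_j=2^{-j}n_j^{-s}$ for $j\ge1$, and choose $a_0>0$ so that $\sum_{j\ge0}a_j^2=1$. Then $\psi=\sum_{j\ge0}a_j\Psi_j$ is normalized and belongs to $\W\cap H^s$. The densities $\rho[\Psi_j]$ are supported in disjoint balls $B_j$. Define
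\[
\rho_j=\frac{\rho[\psi]-a_j^2\rho[\Psi_j]}{1-a_j^2},\qquad j\ge1 .
\]
Then $0<\delta_j\le C_0a_j$, with $C_0$ independent of the sequence $(n_j)$. Every wave-function with density $\rho_j$ vanishes on $B_j^N$, so
\[
D(\psi,\rho_j)\ge a_j\norm{\nabla\Psi_j}\ge c\,a_jn_j=c\,2^{-j/s}a_j^{1-1/s}.
\]
By the assumption on $\omega$, we can take $n_j$ so large that $\omega(C_0a_j)\le4^{-j}a_j^{1-1/s}$. Then $D(\psi,\rho_j)/\omega(\delta_j)\ge c\,2^j$.
\end{proof}

\begin{rema}
In example (ii), $\sqrt{\rho[\psi]}=N^{-1/2}\sum_j\phi_j$. If each $\phi_j$ is the square of a smooth function, then $\rho[\psi]^{1/4}$ is smooth and compactly supported. So the bound $C\sqrt\delta$ in the last statement of Theorem \ref{main1} is optimal as well.
\end{rema}

\end{document}
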